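\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath}

\newcommand{\MS}{$\overline{\mathrm{MS}}$}
\newcommand{\ep}{\varepsilon}
\newcommand{\Li}{\mathop{\mathrm{Li}}\nolimits}
\allowdisplaybreaks
\begin{document}

\begin{center}
\LARGE Heavy-quark decoupling in quark currents:\\
flavour dependence at four loops and beyond
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The \MS{} decoupling coefficient of an arbitrary non-singlet light-light
current is reduced to those of the quark mass and of the coupling.
The relation holds to all orders in $\alpha_s$, for the two highest numbers
of quark loops at each order.
It gives analytically all four-loop terms with more than one quark loop,
and hence the complete dependence of the four-loop tensor-current coefficient
on the number of light flavours.
For the heavy-light HQET current, the highest power of this number
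is obtained at every order.
\end{abstract}

Let one of $n_f=n_l+1$ quark flavours have a mass $M$
much larger than all other scales of a problem.
This quark can then be removed, and one works in $n_l$-flavour QCD,
whose parameters and operators will be marked by primes.
The relations of $\alpha_s'$ and of the light-quark masses $m_q'$
to $\alpha_s$ and $m_q$ are known at three~\cite{CKS}
and four loops~\cite{SS,LS,GHS}.

Less is known about the flavour non-singlet currents
$j_n=Z_n^{-1}\bar{q}_0\gamma^{[\mu_1}\ldots\gamma^{\mu_n]}q_0$.
Up to power corrections, $j_n(M)=C_n j_n'(M)$.
Grozin~\cite{G} found $C_n$ at two loops,
together with the coefficient $\tilde{C}$ of the heavy-light HQET current.
Both were calculated at three loops by Grozin, Smirnov and Smirnov~\cite{GSS}.
The three-loop $C_2$ is also the first moment of the massive transversity
matrix element~\cite{BKT}; two heavy flavours are treated in~\cite{GHHS}.
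At four loops, $C_1=1$ and $C_0=m_q'(M)/m_q(M)$ are known,
and $C_3$, $C_4$ follow from the finite $\gamma_5$ renormalizations~\cite{L,CC}.
For the tensor current, $n=2$, we know of no result beyond three loops.

In this Letter we calculate the four-loop terms of $C_n$
which have two or three closed quark loops, light or heavy.
These are seven of the eleven colour structures,
and they include everything that depends on $n_l$.
They follow from the all-order formula~(\ref{master}).
The reason why this is possible is that all the difficult diagrams
enter $C_n$ in the same combination as they enter $C_0$.
The four colour structures with a single quark loop are not calculated.

We use \MS{} in $d=4-2\ep$ dimensions,
and define $M$ as the running heavy-quark mass at the scale $M$.
The matching is done at $\mu=M$; other scales are reached by means of
\begin{equation}
\frac{d\log Z_n}{d\log\mu}=\gamma_n\,,\qquad
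\frac{d\log\alpha_s}{d\log\mu}=-2\ep-2\beta\,,\qquad
\gamma_0=-2\gamma_m\,,
\label{RG}
\end{equation}
where $\gamma_m=-d\log m_q/d\log\mu^2$. Let
\begin{equation}
a=\frac{\alpha_s(M)}{4\pi}\,,\quad
a'=\frac{\alpha_s'(M)}{4\pi}\,,\quad
c=\tfrac{4}{3}T_F\,,\quad b=c\,n_f a\,,\quad b'=c\,n_l a'\,.
\end{equation}
An $L$-loop term with $L-\nu$ closed quark loops
will be said to have \emph{order} $\nu$.
This is the usual $1/n_f$ counting,
except that heavy loops are counted along with light ones.
We retain orders 1 and 2 in $\log C_n$, for all $L$.

The starting point is the matching condition of~\cite{G},
\begin{equation}
C_n=\frac{Z_n'}{Z_n}F_n\,,\qquad F_n=Z_q\Gamma_{n0}\,.
\label{match}
\end{equation}
Here $\Gamma_{n0}$ is the bare proper vertex at zero momenta,
with massless light quarks,
and the on-shell field renormalization constant $Z_q$ does not depend on $n$.
The Ward identity gives $F_1=Z_1=1$.

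First we find how $F_n$ can depend on $n$.
We work in Euclidean space, and denote the Dirac matrix of the current
by $\Gamma$.
If the open quark line has $v$ gluon vertices on one side of the current,
this side is a product of $2v$ $\gamma$-matrices.
Expand both sides in the antisymmetrized products $\gamma_I$,
where $I$ is a set of indices; its size $|I|$ is even.
By rotational invariance, only the combinations
$\sum_{|I|=j}\gamma_I^\dagger\Gamma\gamma_I=K_j\Gamma$
survive the loop integrations.
Each index common to $\gamma_I$ and $\Gamma$ produces a minus sign,
so that $K_j$ is the coefficient of $y^j$ in $(1+y)^{d-n}(1-y)^n$:
\begin{equation}
K_0=1\,,\quad K_2=\frac{h^2-d}{2}\,,\quad
K_4=\frac{h^4-(6d-8)h^2+3d(d-2)}{24}\,,\qquad h=d-2n\,.
\end{equation}
A diagram can contain $K_j$ only if it has at least $j/2$ vertices
on \emph{each} side of the current.

The order of a diagram is the number of loops which remain
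when every closed quark loop is contracted to a point.
If the open line is removed, the diagram falls into connected pieces.
A piece attached to the line at $v\ge2$ vertices adds at least $v-1$
to the order (pieces with $v=1$ vanish).
Hence $K_j$ first appears at order $j/2$,
and only in diagrams where each piece is a \emph{chain},
i.e., a gluon propagator with one-loop quark insertions.
At our accuracy, $K_6$ and higher structures are absent,
and $K_4$ comes from the ladder and the crossed ladder made of two chains.
Therefore $\log F_n$ is a quadratic polynomial in $h^2$.
It is fixed by its values at $n=0$, $1$
and by the coefficient of $h^4$, which we call $X/16$:
\begin{align}
&\log F_n=r_n\log F_0+q_n X\,,
\label{interp}\\
&r_n=\frac{h^2-(d-2)^2}{4(d-1)}=1-n+\frac{n(n-1)}{3-2\ep}\,,
\nonumber\\
&q_n=\frac{(h^2-d^2)(h^2-(d-2)^2)}{16}
=n(n-1)\left[(n-3)(n-4)+2(2n-7)\ep+4\ep^2\right].
\nonumber
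\end{align}
The $n$ dependence of the three-loop vertex and the conditions at $n=0$, $1$
are discussed in~\cite{GSS,GHHS}.
Here they are used to avoid calculating any diagram
with a three-gluon vertex, a quark triangle or box,
or a multiloop gluon self-energy.

Now we calculate $X$.
A chain is $\delta_{\mu\nu}D(k)/k^2$ plus a term proportional to $k_\mu k_\nu$,
which drops out of the antisymmetrized products below.
Let $\gamma(\omega)=\sum_I\omega_I\gamma_I$
for an antisymmetric tensor $\omega$ of rank $j$.
The average of $\gamma(\omega)^\dagger\Gamma\gamma(\omega)$ over rotations is
$|\omega|^2K_j\Gamma/\binom{d}{j}$, where $|\omega|^2=\sum_I\omega_I^2$.
When a quark of zero momentum absorbs one or two gluons,
the parts of the highest rank are
\begin{equation}
g_0t_1\frac{\gamma(k\wedge e_\mu)}{k^2}\,,\qquad
g_0^2\,\frac{\gamma(k_2\wedge e_\nu\wedge k_1\wedge e_\mu)}{(k_1+k_2)^2}
\left(\frac{t_2t_1}{k_1^2}+\frac{t_1t_2}{k_2^2}\right),
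\label{amp}
\end{equation}
where $t_{1,2}$ are the colour matrices and $e_\mu$ are the basis vectors.
The other side of the current is the Hermitian conjugate,
and the two-gluon term has the symmetry factor $\frac12$.
Summed over $\mu$ and $\nu$, $|\omega|^2$ is $(d-1)k^2$ in the first case and
$(d-2)(d-3)k_1^2k_2^2\sin^2\vartheta$ in the second one
($\vartheta$ is the angle between $k_1$ and $k_2$).
Thus the $h^2$ term of $\Gamma_{n0}$ at order 1 is
\begin{equation}
h^2\,\frac{C_F}{d}\,g_0^2\int\frac{d^dk}{(2\pi)^d}\frac{D(k)}{k^4}\,.
\label{one}
\end{equation}
Half of its square has to be subtracted when we take the logarithm, and
\begin{equation}
X=8C_Fg_0^4\int\frac{d^dk_1\,d^dk_2}{(2\pi)^{2d}}
\frac{D(k_1)D(k_2)}{k_1^4k_2^4}
\left[\frac{C_F(k_1^2+k_2^2)^2-C_Ak_1^2k_2^2}{d(d-1)(k_1+k_2)^4}\sin^2\vartheta
-\frac{C_F}{d^2}\right].
\label{X0}
\end{equation}

This quantity is already of order 2.
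Hence the heavy mass needs no renormalization in it, and
$g_0^2/(4\pi)^{d/2}=M^{2\ep}e^{\gamma_E\ep}a/(1-b/\ep)$.
Instead of $k^2$, we shall use the variable $\ell$ defined by
$e^{-\ep\ell}=6e^{\gamma_E\ep}\Gamma(1+\ep)B(2-\ep,2-\ep)(M^2/k^2)^\ep$;
at $\ep\to0$, $\ell=\log(k^2/M^2)-\frac53$.
The one-loop polarization operator gives
\begin{align}
&A(\ell)\equiv\frac{g_0^2(k^2)^{-\ep}D(k)}{(4\pi)^{d/2}\Gamma(d/2)}
=\frac{\eta\,a\,e^{-\ep\ell}}
{1-ca\left[n_l(1-e^{-\ep\ell})/\ep+p(\ell)\right]}\,,
\label{A}\\
&p(\ell)=\frac{1}{\ep}\left[1-6e^{\gamma_E\ep}\Gamma(1+\ep)
\int_0^1\frac{\xi(1-\xi)\,d\xi}{[1+\xi(1-\xi)k^2/M^2]^\ep}\right],
\nonumber\\
&\eta=\frac{\Gamma(4-2\ep)}{6\Gamma(1+\ep)\Gamma^3(2-\ep)}
=1-\tfrac23\ep-\ep^2+\left(2\zeta_3-\tfrac43\right)\ep^3+\cdots
\nonumber
\end{align}
All such expressions are understood as power series in $a$.
An angular average with the weight $\sin^2\vartheta$ equals
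$(d-1)/d$ times the plain average in $d+2$ dimensions. Therefore
\begin{align}
&X=\int d\ell_1\,d\ell_2\,\kappa(\ell_1-\ell_2)A(\ell_1)A(\ell_2)\,,
\label{X}\\
&\kappa(s)=\frac{8C_F}{d^2}\left\{\left[C_F(1+z)^2-C_Az\right]
{}_2F_1(2,\ep;3-\ep;z)-C_F\right\},\qquad z=e^{-|s|}\,.
\nonumber
\end{align}
The kernel decreases as $e^{-|s|}$.

We need its Laplace transform.
The massless one-loop propagator integral in $d+2$ dimensions,
with the indices $2$ and $2-\ep+u$, gives
\[
H(u)=\int ds\,e^{us}z\,{}_2F_1(2,\ep;3-\ep;z)
=\frac{\Gamma(3-\ep)\Gamma(1-\ep)\Gamma(1+u)\Gamma(1-u)}
{\Gamma(2-\ep+u)\Gamma(2-\ep-u)}\,.
\]
Since $(1+z)^2=z(e^s+2+e^{-s})$, the $C_F$ term is $H(u+1)+2H(u)+H(u-1)$.
Here the integrals over $s>0$ and $s<0$ are continued in $u$ separately,
and the constant in $\kappa$ cancels between them. We obtain
\begin{equation}
f(\ep,u)\equiv\eta^2\int ds\,e^{us}\kappa(s)
=\frac{8C_F}{d^2}\eta^2H(u)
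\left[2C_F\frac{5-3\ep-2u^2}{(2-\ep)^2-u^2}-C_A\right].
\label{f}
\end{equation}
The first coefficients of $f(\ep,0)=\sum f_m\ep^m$ are
\begin{align}
&f_0=C_F\left(\tfrac52C_F-C_A\right),\qquad
f_1=C_F\left(\tfrac{17}{12}C_F-\tfrac16C_A\right),\qquad
f_2=C_F\left(-\tfrac{143}{36}C_F+\tfrac{65}{36}C_A\right),
\nonumber\\
&f_3=C_F\left[\left(10\zeta_3-\tfrac{859}{72}\right)C_F
-\left(4\zeta_3-\tfrac{33}{8}\right)C_A\right].
\label{fm}
\end{align}
In four dimensions,
\begin{equation}
f(0,u)=C_F\left[\frac{2C_F-C_A}{1-u^2}+\frac{2C_F}{4-u^2}\right]
=\sum_m\kappa_m\frac{u^m}{m!}\,,
\label{f0}
\end{equation}
with $\kappa_0=f_0$, $\kappa_2=C_F\left(\frac{17}{4}C_F-2C_A\right)$;
the odd moments $\kappa_m$ vanish.

The divergences of $X$ can now be isolated.
At $\ell\to+\infty$, $A(\ell)$ approaches the massless chain
\[
A_+(\ell)=\frac{\eta\,a\,e^{-\ep\ell}}{1-b(1-e^{-\ep\ell})/\ep}
=\eta\,a\sum_{j\ge1}\frac{(-b/\ep)^{j-1}}{(1-b/\ep)^j}e^{-j\ep\ell}\,.
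\]
At $\ell\to-\infty$ it approaches $A_-(\ell)$,
the same function with $a'$, $b'$ in place of $a$, $b$,
because $1/a'=1/a-c\,p(-\infty)$ at this accuracy. Define
\begin{equation}
J=\int d\ell_1\,d\ell_2\,\kappa(\ell_1-\ell_2)
\bigl[A(\ell_1)A(\ell_2)-\theta(\ell_1)A_+(\ell_1)A_+(\ell_2)
-\theta(-\ell_1)A_-(\ell_1)A_-(\ell_2)\bigr].
\label{J}
\end{equation}
At each order in $a$, the integrand decreases exponentially
with $\max(|\ell_1|,|\ell_2|)$, uniformly for small $|\ep|$.
So we may set $\ep=0$ in it.
Let $U(a,b)$ be the integral of $\kappa A_+A_+$ over $\ell_1>0$ and all $\ell_2$.
The integral of $\kappa A_-A_-$ over the whole plane has no scale
and vanishes, and hence
\begin{equation}
X=J+U(a,b)-U(a',b')\,,\qquad
U(a,b)=a^2\sum_{i,j\ge1}\frac{(-b/\ep)^{i+j-2}}{(1-b/\ep)^{i+j}}
\frac{f(\ep,j\ep)}{(i+j)\ep}\,.
\label{split}
\end{equation}
We expand in $b$, and sum over $i$ using
$\sum_{N>j}(-1)^N\binom{m+2}{N}=(-1)^{j+1}\binom{m+1}{j}$:
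\begin{align}
U(a,b)&=a^2\sum_{m\ge0}\frac{b^m}{(m+2)\ep^{m+1}}
\sum_{j=1}^{m+1}(-1)^{j+1}\binom{m+1}{j}f(\ep,j\ep)
\nonumber\\
&=a^2\sum_{m\ge0}\frac{b^m}{m+2}
\left[\frac{f(\ep,0)}{\ep^{m+1}}-\kappa_{m+1}\right]+\mathcal{O}(\ep)\,.
\label{U}
\end{align}
In the last step, the term $j=0$ was added and subtracted,
which produces a finite difference of order $m+1$ in $u$.
This is a two-chain version of the method of~\cite{PP};
chains containing massive loops were considered in~\cite{BBB}.

Combining (\ref{match}), (\ref{interp}) and (\ref{split}), we have
\begin{equation}
\log C_n=r_n\log C_0+q_nJ+W(a,n_f)-W(a',n_l)\,,\qquad
W=r_n\log Z_0+q_nU-\log Z_n\,.
\label{W}
\end{equation}
The difference of the two $W$'s is thus finite at $\ep\to0$.
In fact, each of them is finite.
At one and two loops this is equivalent, by~(\ref{U}), to
\begin{align*}
\gamma_n={}&-C_F(n-1)(n-3)\Bigl\{2a+\Bigl[\left(5(n-2)^2-19\right)C_F
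-\tfrac23\left(3(n-2)^2-19\right)C_A\Bigr]a^2\Bigr\}\\
&-\tfrac13C_F(n-1)(n-15)\left(\tfrac{11}{3}C_A-c\,n_f\right)a^2\,,
\end{align*}
which is the result of~\cite{BG}.
Suppose that $W$ is finite below $L$ loops, $L\ge3$.
Since $a'=a+\mathcal{O}(a^2)$ has finite coefficients,
the $L$-loop pole part of $W$ must be the same for $n_f$ and $n_f-1$ flavours.
But at our accuracy it is a combination of $n_f^{L-1}$ and $n_f^{L-2}$,
and so it is zero.

We can therefore set $\ep=0$ in each term of~(\ref{W}),
and in the relation between $a'$ and $a$.
As $\log Z_n$ contains only poles,
$W$ becomes the $\ep^0$ term of $r_n\log Z_0+q_nU$.
The $\ep^0$ term of $\ep^{-j}/(3-2\ep)$ is $\frac13\left(\frac23\right)^j$.
Hence $r_n\log Z_0$ contributes $\frac13n(n-1)\lambda$,
where $\lambda$ is the series for $\log Z_0$ with $\ep$ replaced by $\frac32$:
\begin{equation}
\lambda(a)=\int_0^a\frac{\gamma_m(\alpha)}{\frac32+\beta(\alpha)}
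\frac{d\alpha}{\alpha}\,.
\label{lambda}
\end{equation}
Collecting everything, we arrive at
\begin{equation}
\log C_n=\tfrac13(n-1)(n-3)\log C_0
+n(n-1)\bigl[P+(2n-7)Q+(n-3)(n-4)R\bigr]\,,
\label{master}
\end{equation}
where the $n$-independent series $P$, $Q$, $R$ are
\begin{align}
&P=\frac{\lambda(a)-\lambda'(a')}{3}+4\sum_{m\ge1}w_mf_{m-1}\,,\qquad
Q=2\sum_{m\ge1}w_mf_m\,,
\nonumber\\
&R=J+\sum_{m\ge1}w_m\left(f_{m+1}-\kappa_{m+1}\right),\qquad
w_m=\frac{c^m(n_f^m-n_l^m)}{m+2}a^{m+2}\,,
\label{PQR}
\end{align}
and $\lambda'$ is~(\ref{lambda}) for $n_l$ flavours.
For any $L$, this formula is exact for the $L$-loop terms
with $L-1$ or $L-2$ quark loops.

To use it at four loops, we need $J$ up to $a^4$.
At $\ep=0$, $A=a/[1-ca(n_l\ell+p)]$ with
$p=6\int_0^1\xi(1-\xi)\log[1+\xi(1-\xi)e^{\ell+5/3}]\,d\xi$;
$A_+$ and $A_-$ are obtained by $p\to\ell$ and $p\to0$.
With $p_i=p(\ell_i)$, $s=\ell_1-\ell_2$ and
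$\sigma=\ell_1^2+\ell_1\ell_2+\ell_2^2$, the bracket in~(\ref{J}) is
\begin{align}
&ca^3\left[p_1+p_2-\theta(\ell_1)(\ell_1+\ell_2)\right]
+c^2a^4n_l\left[(2\ell_1+\ell_2)p_1+(2\ell_2+\ell_1)p_2
-2\theta(\ell_1)\sigma\right]
\nonumber\\
&{}+c^2a^4\left[p_1^2+p_1p_2+p_2^2-\theta(\ell_1)\sigma\right]+\cdots
\label{bracket}
\end{align}
For $0<u<1$, integration over $\ell$ and then over $\xi$ gives
$\int e^{-u\ell}p\,d\ell=\varphi(u)/u^2$, where
\begin{equation}
\varphi(u)=\frac{e^{5u/3}(1+u)}{(1+2u)\left(1+\frac23u\right)}
\frac{\Gamma^3(1+u)\Gamma(1-u)}{\Gamma(1+2u)}
=1+u^2\sum_{m\ge0}\delta_m\frac{(-u)^m}{m!}\,.
\label{phi}
\end{equation}
The coefficients are the moments
$\delta_m=\int\ell^m[p-\ell\theta(\ell)]\,d\ell$;
in particular, $\delta_0=\frac{31}{18}$ and $\delta_1=\frac{197}{81}-2\zeta_3$.
In the subtractions belonging to the terms of~(\ref{bracket}) without $p_1$,
we replace $\theta(\ell_1)$ by $\theta(\ell_2)$, using
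$\int\ell_2^m[\theta(\ell_2)-\theta(\ell_2+s)]\,d\ell_2=(-s)^{m+1}/(m+1)$.
This adds $\kappa_2/2$ at $ca^3$,
and only odd powers of $s$, which integrate to zero, at $a^4$.
After that, all terms linear in $p$ reduce to $\delta_0$ and $\delta_1$.

For the terms with two heavy loops, write
$p(\ell)=\langle(\ell-x)_+\rangle$.
Here $x_+=x\theta(x)$, and $x$ is averaged with the weight $p''(x)$.
Then $\langle e^{-ux}\rangle=\varphi(u)$, so that
$\langle x\rangle=0$ and $\langle x^3\rangle=6\delta_1$.
In the elementary identity
\[
\int d\ell\left[(\ell-x)_+(\ell-y)_+-\theta(\ell)(\ell-x)(\ell-y)\right]
=\frac{x^3+y^3-3xy(x+y)+|x-y|^3}{12}
\]
we replace $y$ by $y+s$, and average over $x$ and $y$.
Up to terms odd in $s$, this gives
\[
\int d\ell_1\left[p_1p_2-\theta(\ell_1)\ell_1\ell_2\right]
=\delta_1+\tfrac1{12}\langle|x-y-s|^3\rangle
\]
at fixed $s$.
Let the last term be integrated with an even function of $s$
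having the Laplace transform $g(u)$.
By symmetry, $|\ldots|^3$ may be replaced by $2(\ldots)_+^3$,
and the result is
\begin{equation}
S[g]=\int\frac{du}{2\pi i}\,g(u)\frac{\varphi(u)\varphi(-u)}{u^4}
=\int\frac{du}{2\pi i}\,
\frac{9(1-u^2)g(u)}{u(1-4u^2)(9-4u^2)}\,\frac{\pi^3\cos\pi u}{\sin^3\pi u}\,,
\label{S}
\end{equation}
where the contour runs upwards with $0<\mathop{\mathrm{Re}}u<1$.
The terms $p_1^2$ and $p_2^2$ correspond to $g=1$. Hence
\begin{equation}
J=ca^3\left(2f_0\delta_0+\tfrac12\kappa_2\right)
+c^2a^4\bigl\{3(2n_l+1)f_0\delta_1+2f_0S[1]+S[f(0,u)]\bigr\}+\cdots
\label{J4}
\end{equation}

We close the contour in~(\ref{S}) to the right.
The half-integer poles are cancelled by $\cos\pi u$.
Near an integer $j$, the trigonometric factor is $(u-j)^{-3}+\mathcal{O}(u-j)$.
Therefore a partial fraction $1/(u-u_0)$ of the rational factor contributes
$-\sum(j-u_0)^{-3}$, summed over $j\ge1$, $j\ne u_0$.
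These sums (added for each pair $\pm u_0$),
the coefficients of the partial fractions, and the results are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc|c}
u_0 & 0 & \pm\frac12 & \pm\frac32 & \pm2 & \\
\sum(j-u_0)^{-3} & \zeta_3 & 14\zeta_3-8 & 14\zeta_3-\frac{440}{27}
& 2\zeta_3-\frac{17}{8} & S[g]\\
\hline
g=1 & 1 & -\frac{27}{64} & -\frac{5}{64} & 0 & 6\zeta_3-\frac{251}{54}\\
g=1/(1-u^2) & 1 & -\frac{9}{16} & \frac{1}{16} & 0 & 6\zeta_3-\frac{94}{27}\\
g=4/(4-u^2) & 1 & -\frac{9}{20} & -\frac{5}{28} & \frac{9}{70}
& \frac{264}{35}\zeta_3-\frac{94301}{15120}
\end{array}
\]
With~(\ref{f0}), they give
\begin{equation}
2f_0S[1]+S[f(0,u)]=C_F\left[
\left(\tfrac{1602}{35}\zeta_3-\tfrac{335887}{10080}\right)C_F
-\left(18\zeta_3-\tfrac{115}{9}\right)C_A\right].
\label{Stot}
\end{equation}

The remaining ingredients are known.
With $\tau=T_Fn_f$, the terms of $\gamma_m$~\cite{gm}, $\beta$~\cite{TVZ}
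and $a'$~\cite{CKS,GHS} needed at our accuracy are
\begin{align*}
\frac{\gamma_m}{C_F}={}&3a
+\left(\tfrac32C_F+\tfrac{97}{6}C_A-\tfrac{10}{3}\tau\right)a^2
+\left[(48\zeta_3-46)C_F-\left(48\zeta_3+\tfrac{556}{27}\right)C_A
-\tfrac{140}{27}\tau\right]\tau a^3\\
&+\left[(96\zeta_4-160\zeta_3)(C_F-C_A)+\tfrac{304}{27}C_F+\tfrac{1342}{81}C_A
+\left(\tfrac{128}{9}\zeta_3-\tfrac{664}{81}\right)\tau\right]\tau^2a^4\,,\\
\beta={}&\left(\tfrac{11}{3}C_A-\tfrac43\tau\right)a
-\left(4C_F+\tfrac{20}{3}C_A\right)\tau a^2
+\left(\tfrac{44}{9}C_F+\tfrac{158}{27}C_A\right)\tau^2a^3\,,\\
\frac{a'}{a}={}&1+\left(\tfrac{32}{9}C_A-\tfrac{13}{3}C_F\right)T_Fa^2\\
&+\left[\left(\tfrac{412}{81}-7\zeta_3-\tfrac{1312}{81}n_l\right)C_F
+\left(\tfrac{245}{81}-\tfrac72\zeta_3-\tfrac{2}{81}n_l\right)C_A\right]
T_F^2a^3\,.
\end{align*}
Then~(\ref{lambda}) becomes
\begin{align}
\frac{\lambda}{C_F}={}&2a
+\left(\tfrac12C_F+\tfrac{53}{18}C_A-\tfrac29\tau\right)a^2
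+\left[\tfrac{32}{3}\zeta_3(C_F-C_A)-\tfrac{220}{27}C_F+\tfrac{40}{81}C_A
-\tfrac{104}{81}\tau\right]\tau a^3
\nonumber\\
&+\left[\left(16\zeta_4-\tfrac{176}{9}\zeta_3\right)(C_F-C_A)
-\tfrac{148}{27}C_F+3C_A
+\left(\tfrac{64}{27}\zeta_3-\tfrac{20}{9}\right)\tau\right]\tau^2a^4\,.
\label{lambda4}
\end{align}
Substituting (\ref{fm}), (\ref{J4}), (\ref{Stot}) and (\ref{lambda4})
into~(\ref{PQR}), we obtain Table~\ref{T}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
 & P/(C_FT_F) & Q/(C_FT_F) & R/(C_FT_F)\\
\hline
a^2 & -\frac{2}{27} & 0 & 0\\
\hline
a^3C_F & \frac{374}{81}+\frac{32}{9}\zeta_3 & \frac{34}{27} & \frac{1727}{162}\\
a^3C_A & -\frac{968}{243}-\frac{32}{9}\zeta_3 & -\frac{4}{27} & -\frac{343}{81}\\
a^3T_F(2n_l+1) & -\frac{104}{243} & 0 & 0\\
\hline
a^4C_FT_Fn_l & \frac{2804}{243}-\frac{352}{27}\zeta_3+\frac{32}{3}\zeta_4
& -\frac{572}{81} & \frac{13183}{243}-\frac{400}{9}\zeta_3\\
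a^4C_AT_Fn_l & \frac{158}{81}+\frac{352}{27}\zeta_3-\frac{32}{3}\zeta_4
& \frac{260}{81} & -\frac{5413}{243}+\frac{160}{9}\zeta_3\\
a^4C_FT_F & -\frac{656}{243}-\frac{50}{27}\zeta_3+\frac{16}{3}\zeta_4
& -\frac{286}{81} & -\frac{273128}{8505}+\frac{18632}{315}\zeta_3\\
a^4C_AT_F & -\frac{319}{243}+\frac{239}{27}\zeta_3-\frac{16}{3}\zeta_4
& \frac{130}{81} & \frac{5627}{486}-\frac{208}{9}\zeta_3\\
a^4T_F^2(3n_l^2+3n_l+1) & -\frac{20}{27}+\frac{64}{81}\zeta_3 & 0 & 0
\end{array}
\]
\caption{Coefficients of the series in~(\ref{master}).
They are complete up to three loops;
at four loops, all terms with more than one quark loop are given.}
\label{T}
\end{table}

For the tensor current,
$\log C_2=-\frac13\log C_0+2(P-3Q+2R)$, or
\begin{align}
\log C_2={}&-\tfrac13\log C_0-\tfrac{4}{27}C_FT_Fa^2
\nonumber\\
&+C_FT_F\left[\left(\tfrac{3590}{81}+\tfrac{64}{9}\zeta_3\right)C_F
-\left(\tfrac{5836}{243}+\tfrac{64}{9}\zeta_3\right)C_A
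-\tfrac{208}{243}T_F(2n_l+1)\right]a^3
\nonumber\\
&+C_FT_F^2\Bigl[
\left(\tfrac{68636}{243}-\tfrac{5504}{27}\zeta_3+\tfrac{64}{3}\zeta_4\right)C_Fn_l
-\left(\tfrac{25384}{243}-\tfrac{2624}{27}\zeta_3+\tfrac{64}{3}\zeta_4\right)C_An_l
\nonumber\\
&\qquad
-\left(\tfrac{958252}{8505}-\tfrac{220084}{945}\zeta_3-\tfrac{32}{3}\zeta_4\right)C_F
+\left(\tfrac{8276}{243}-\tfrac{2018}{27}\zeta_3-\tfrac{32}{3}\zeta_4\right)C_A
\nonumber\\
&\qquad
-\left(\tfrac{40}{27}-\tfrac{128}{81}\zeta_3\right)T_F(3n_l^2+3n_l+1)\Bigr]a^4
+\Delta\,a^4+\mathcal{O}(a^5)\,.
\label{C2}
\end{align}
The constant $\Delta$, which we have not determined, does not depend on $n_l$.
It consists of the structures $C_F^3T_F$, $C_F^2C_AT_F$, $C_FC_A^2T_F$
and $d_F^{abcd}d_F^{abcd}/N$, where $N$ is the number of colours.

For $N=3$, let the coefficient of $(\alpha_s(M)/\pi)^4$ in $C_n$ be
$c_{n0}+c_{n1}n_l+c_{n2}n_l^2$. According to~\cite{LS},
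\begin{align*}
c_{01}={}&-\tfrac{2261435}{746496}-\tfrac{1075}{1728}\zeta_3
-\tfrac{1225}{3456}\zeta_4+\tfrac{497}{288}\zeta_5+\tfrac{49}{72}\zeta_4\log2
+\tfrac{49}{108}\Li_4\!\left(\tfrac12\right)+\tfrac49\Li_5\!\left(\tfrac12\right)\\
&-\tfrac{49}{432}\zeta_2\log^22+\tfrac{1}{27}\zeta_2\log^32
+\tfrac{49}{2592}\log^42-\tfrac{1}{270}\log^52\,,\\
c_{02}={}&\tfrac{17671}{124416}-\tfrac{5}{864}\zeta_3-\tfrac{7}{96}\zeta_4\,.
\end{align*}
The two-loop terms contain no $n_l$,
so exponentiation of~(\ref{C2}) does not change the $n_l$ dependence
at four loops, and
\begin{align}
c_{21}&=-\tfrac13c_{01}+\tfrac{11117}{139968}+\tfrac{7}{243}\zeta_3
-\tfrac{5}{108}\zeta_4\approx0.5525\,,
\nonumber\\
c_{22}&=-\tfrac13c_{02}-\tfrac{5}{1728}+\tfrac{1}{324}\zeta_3
=-\tfrac{18751}{373248}+\tfrac{13}{2592}\zeta_3+\tfrac{7}{288}\zeta_4
\approx-0.01790\,.
\label{SU3}
\end{align}

These results can be checked in several ways.
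At two loops, $C_0=1+\frac{89}{18}C_FT_Fa^2$,
and~(\ref{master}) gives the factor $(n-1)(85n-267)/54$ of~\cite{G}.
The three-loop result of~\cite{BKT} is written via the pole mass.
For this choice of $M$, $\frac{13}{3}$ in $a'/a$ becomes $15$,
and $\frac{3590}{81}$ in~(\ref{C2}) becomes $\frac{4742}{81}$.
With $C_0$ from~\cite{CKS}, the coefficient of $C_FT_Fa^3$ in $C_2$
at $N=3$ is then
\[
-\tfrac{10900}{729}+\tfrac{29}{9}\zeta_3-40\zeta_4+\tfrac89B_4
+\left(\tfrac{64}{27}\zeta_3-\tfrac{3278}{729}\right)n_l\,,
\]
in agreement with eq.~(37) of~\cite{BKT}
(the constant $B_4$ is defined there).
For $n=3$ and $4$, $W$ reproduces the terms of orders 1 and 2
in $-\log Z_A$ and $-\log Z_P$,
the three-loop finite $\gamma_5$ renormalizations of~\cite{L}.

There is also a check at four loops.
The absence of the simple pole in $W$ at $n=2$ means that
$\frac12\gamma_2=\gamma_m-a\,d\lambda/da-a^2\left[q_2f(\ep,0)\right]_{\ep=b}$.
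The coefficient of $a^4$ on the right-hand side is
\[
C_F\tau^2\left[\left(32\zeta_4-\tfrac{736}{9}\zeta_3\right)(C_F-C_A)
+\tfrac{4544}{81}C_F+\tfrac{194}{81}C_A
+\left(\tfrac{56}{81}+\tfrac{128}{27}\zeta_3\right)\tau\right].
\]
It coincides with the $n_f^2$ and $n_f^3$ terms of the direct
calculation~\cite{Gr}, which has not been used above.
(The anomalous dimensions $\gamma_n$ at this order in $1/n_f$
were first found in~\cite{AG}, from critical exponents.)

At order 1, $C_0$ itself can be calculated by the same method.
From~(\ref{one}) and $F_1=1$,
$\log F_0=4C_F\frac{d-1}{d}\int A\,d\ell$.
We split this integral at $\ell=0$ as before, and use
$\int_0^\infty A_+d\ell=-\eta(a/b)\log(1-b/\ep)$.
With $4C_F\frac{d-1}{d}\eta=\sum\chi_m\ep^m$, the result is
\begin{equation}
\log C_0=\sum_{m\ge1}\frac{\chi_{m+1}}{m+1}c^m(n_f^m-n_l^m)a^{m+1}
+3C_F\int d\ell\left[A-\theta(\ell)A_+-\theta(-\ell)A_-\right]_{\ep=0}\,.
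\label{C0}
\end{equation}
In particular, the $L$-loop term with the highest power of $n_l$ is
\begin{equation}
(L-1)\,c^{L-1}n_l^{L-2}\left(\frac{\chi_L}{L}+3C_F\delta_{L-2}\right)a^L\,.
\label{lead}
\end{equation}
For $L\le4$ this agrees with~\cite{CKS,LS}, and at five loops it is
\begin{equation}
\tfrac{1024}{27}C_FT_F^4n_l^3\left(\tfrac{2417423}{38880}
-\tfrac{379}{18}\zeta_3-\tfrac12\zeta_4-\tfrac{174}{5}\zeta_5\right)a^5\,.
\end{equation}

For the heavy-light HQET current, $F_n$ is replaced by
$\tilde{F}=(Z_q\tilde{Z}_Q)^{1/2}\tilde{\Gamma}_0$,
where $\tilde{Z}_Q$ is the on-shell renormalization constant
of the static field and $\tilde{\Gamma}_0$ is the bare vertex.
In the two-loop formulae of~\cite{G}, the factors multiplying the scalar
integral come only from averaging over the directions of the gluon momentum.
This averaging is valid for an arbitrary function of $k^2$
(for the static line, see eq.~(2.4) of~\cite{GSS}).
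Thus, at order 1,
\[
\log Z_q=-C_F\frac{(d-1)(d-4)}{d}\int A\,d\ell\,,\qquad
\log\tilde{Z}_Q=C_F(d-1)\int A\,d\ell\,,\qquad
\tilde{\Gamma}_0=1\,,
\]
and $\tilde{F}^2=F_0$.
The \MS{} renormalization constant of this current
obeys $\tilde{Z}^2=Z_0$ at one loop,
and the induction used for $W$ extends this to all terms of order 1.
Hence, for the $L$-loop terms with $L-1$ quark loops,
\begin{equation}
\log\tilde{C}=\tfrac12\log C_0\,.
\label{HL}
\end{equation}
At three loops, (\ref{C0}) and~(\ref{HL}) give
$C_FT_F^2\left[\left(\frac{2654}{243}-\frac{64}{9}\zeta_3\right)n_l
+\frac{112}{9}\zeta_3-\frac{1685}{243}\right]a^3$, as in~\cite{GSS};
this also checks $S[1]$.
At four loops and $N=3$, $\tilde{C}$ contains
$\frac12c_{02}n_l^2(\alpha_s/\pi)^4\approx0.02808\,n_l^2(\alpha_s/\pi)^4$.

In conclusion, the decoupling of any non-singlet light-light current
is given by~(\ref{master}) for the two highest numbers of quark loops
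at each order in $\alpha_s$.
For the tensor current, (\ref{C2}) and~(\ref{SU3})
determine the four-loop coefficient up to one $n_l$-independent constant.
For the heavy-light current, the terms with the highest number of quark loops
are given by (\ref{C0}) and~(\ref{HL}) to all orders.

\end{document}
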